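\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\usepackage{ytableau}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\lm{{\lambda/\mu}}
\newcommand\wg{\widetilde{g}}
\newcommand\wt{\operatorname{wt}}

\title[A short proof of a Jacobi--Trudi formula]{A short proof of the
  Jacobi--Trudi formula for refined dual stable Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Grinberg conjectured a Jacobi--Trudi formula for refined dual stable
  Grothendieck polynomials of skew shape. It was proved in 2020 by Kim and by
  Amanov and Yeliussizov. We give a short proof that removes one variable at a
  time from the determinant. It uses only row operations and the Pascal
  recurrence for elementary symmetric polynomials.
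\end{abstract}

\maketitle

\section{Introduction}

Dual stable Grothendieck polynomials arise in the $K$-theory of Grassmannians.
Lam and Pylyavskyy \cite{LP} expressed them as generating functions for reverse
plane partitions. By recording the rows in which an entry equals the one below
it, Galashin, Grinberg, and Liu \cite{GGL} obtained the \emph{refined dual
  stable Grothendieck polynomials} $\wg_\lm(x;t)$, which become skew Schur
functions at $t=0$. Grinberg conjectured the following formula for them.
Yeliussizov \cite{Y} proved the case $\mu=\emptyset$, and the general case is
due independently to Kim \cite{Kim1} and to Amanov and Yeliussizov \cite{AY}.

\begin{thm}\label{thm:main}
  If $\lambda$ and $\mu$ are partitions with at most $n$ columns, then
  \begin{equation}\label{eq:main}
    \wg_\lm(x;t)=\det\left(e_{\lambda'_i-\mu'_j-i+j}
      (x_1,x_2,\dots,t_{\mu'_j+1},t_{\mu'_j+2},\dots,t_{\lambda'_i-1})
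    \right)_{1\le i,j\le n},
  \end{equation}
  where the list of $t$ variables is empty if $\mu'_j+1>\lambda'_i-1$.
\end{thm}

We allow $\mu\not\subseteq\lambda$, in which case the left side is $0$. The
hypothesis on $\mu$ is automatic when $\mu\subseteq\lambda$ and is left implicit
in \cite{Kim1}. It cannot be dropped, as $\lambda=(1)$, $\mu=(2)$, $n=1$ shows.

Both original proofs construct sign-reversing involutions: Kim's uses the RSK
algorithm, and that of Amanov and Yeliussizov uses three-dimensional lattice
paths. Kim \cite{Kim2} later proved a flagged generalization by filling in one
cell at a time. Hwang, Jang, Kim, Song, and Song \cite{HJKSS} generalized it
further by an induction in the manner of Wachs \cite{Wachs}. In these two proofs
the flags are what makes the induction work, and a series of lemmas is needed to
control them. Motegi and Scrimshaw \cite{MS} obtained skew Jacobi--Trudi
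formulas by refining an argument of Johansson \cite{Johansson}, which evaluates
a one-step determinant and then proves a convolution formula by repeated
summation by parts and the Cauchy--Binet identity. See also \cite{IMS} for an
approach through free fermions and \cite{AdY} for more general determinants.

In this paper we check directly that the determinant in \eqref{eq:main} obeys
the branching rule for reverse plane partitions. When the last $x$ variable is
removed, each row of the matrix becomes a sum of the terms that the branching
rule asks for, plus a remainder. The remainder is a multiple of the next row, so
it can be discarded. No involution, flag, plethystic substitution, or
convolution formula is needed, and no result from the papers above is used.

The ingredients have precedents. Comparing recurrences by means of the Pascal
recurrence and row operations is the method of \cite{Wachs,Kim2,HJKSS}. Adding
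one variable at a time is the plan of \cite{Johansson,MS}. A telescoping sum
whose boundary term repeats a neighboring row or column is a familiar device,
used for example in the proofs of \cite[Theorem~2.2 and Lemma~3.2]{Johansson}.
Our contribution is to observe that one such sum for each row, applied to the
matrix in \eqref{eq:main} as it stands, gives the whole induction step.

Section~\ref{sec:def} fixes notation and recalls the branching rule.
Section~\ref{sec:det} proves the same rule for the determinant, and with it
Theorem~\ref{thm:main}. Section~\ref{sec:ex} illustrates the computation.

\section{Definitions and notation}
\label{sec:def}

We regard a partition $\lambda$ as the set of cells $(i,j)$, in row $i$ and
column $j$, with $1\le j\le\lambda_i$. The number of cells in column $j$ is
written $\lambda'_j$. For $\mu\subseteq\lambda$, a \emph{reverse plane partition
  (RPP)} of shape $\lm$ is a filling $R$ of the cells of $\lambda$ outside $\mu$
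with positive integers that weakly increase along rows and down columns. Its
\emph{weight} is
\[
  \wt(R)=\prod_{i\ge1}x_i^{a_i(R)}t_i^{b_i(R)},
\]
where $a_i(R)$ counts the columns in which $i$ occurs and $b_i(R)$ counts the
entries in row $i$ that have an equal entry directly below them. Then
$\wg_\lm(x;t)$ is the sum of the weights of all RPPs of shape $\lm$. It is $0$
if $\mu\not\subseteq\lambda$.

For a list $Z$ of variables, $e_d(Z)$ is the elementary symmetric function of
degree $d$, with $e_0(Z)=1$. It vanishes if $d<0$ or if $d$ exceeds the length
of $Z$. For every integer $d$ we have the \emph{Pascal recurrence}
\begin{equation}\label{eq:pascal}
  e_d(Z,z)=e_d(Z)+z\,e_{d-1}(Z).
\end{equation}

From here on $n$ and $\mu$ are fixed, and every partition has at most $n$
columns. For $m\ge0$, let $G_m(\lambda)$ and $D_m(\lambda)$ be the left and
right sides of \eqref{eq:main} after setting $x_{m+1}=x_{m+2}=\dots=0$. Thus
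$G_m(\lambda)$ is the generating function for RPPs of shape $\lm$ with entries
at most $m$. For $m\ge1$ and $0\le k\le q$, put
\[
  w_m(k,q)=
  \begin{cases}
    1, & \text{if $k=q$},\\
    x_m\,t_{k+1}t_{k+2}\cdots t_{q-1}, & \text{if $k<q$}.
  \end{cases}
\]
This is the weight of a column of $m$'s occupying rows $k+1,\dots,q$. Empty
products are $1$, and we set $t_0=0$. The following branching rule is well known.

\begin{prop}\label{prop:G}
  We have $G_0(\lambda)=\delta_{\lambda,\mu}$ and, for $m\ge1$,
  \[
    G_m(\lambda)=\sum_{\nu\subseteq\lambda}G_{m-1}(\nu)
    \prod_{i=1}^n w_m(\nu'_i,\lambda'_i).
  \]
\end{prop}
\begin{proof}
  Only the empty RPP has no entries, which gives the first claim. In the second,
  both sides vanish unless $\mu\subseteq\lambda$. In that case an RPP of shape
  $\lm$ with entries at most $m$ is obtained in a unique way by choosing a
  partition $\nu$ with $\mu\subseteq\nu\subseteq\lambda$, choosing an RPP of
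  shape $\nu/\mu$ with entries at most $m-1$, and filling $\lambda/\nu$ with
  $m$'s. The $m$'s in column $i$ multiply the weight by
  $w_m(\nu'_i,\lambda'_i)$.
\end{proof}

\section{The branching rule for the determinant}
\label{sec:det}

In this section we show that Proposition~\ref{prop:G} holds with $D$ in place of
$G$. We begin with the initial condition.

\begin{lem}\label{lem:initial}
  We have $D_0(\lambda)=\delta_{\lambda,\mu}$.
\end{lem}
\begin{proof}
  If $\lambda=\mu$, the matrix is upper unitriangular. Otherwise choose $r$ with
  $\lambda'_r\ne\mu'_r$. If $\lambda'_r<\mu'_r$, the $(i,j)$ entry vanishes for
  $j\le r\le i$, because its degree is negative. If $\lambda'_r>\mu'_r$, it
  vanishes for $i\le r\le j$, because it has degree at least
  $\lambda'_i-\mu'_j\ge1$ and only $\lambda'_i-\mu'_j-1$ variables. In both
  cases there is a zero block whose height and width add up to $n+1$, so the
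  determinant is $0$.
\end{proof}

For $k\ge0$ and $1\le i\le n+1$, define the row vector
\[
  v_m(k,i)=\Bigl(e_{k-\mu'_j-i+j}
  (x_1,\dots,x_m,t_{\mu'_j+1},\dots,t_{k-1})\Bigr)_{1\le j\le n}.
\]
Row $i$ of the matrix of $D_m(\lambda)$ is then $v_m(\lambda'_i,i)$. The next
lemma removes $x_m$ from one row.

\begin{lem}\label{lem:row}
  Let $m\ge1$, $1\le i\le n$, and $0\le p\le q$. The equation
  \begin{equation}\label{eq:row}
    v_m(q,i)=\sum_{k=p}^{q}w_m(k,q)\,v_{m-1}(k,i)
    +x_m\,t_p t_{p+1}\cdots t_{q-1}\,v_{m-1}(p,i+1)
  \end{equation}
  holds in every coordinate $j$ such that $j\le i$ or $p>\mu'_j$.
\end{lem}
\begin{proof}
  We use downward induction on $p$. For $p=q$ the equation is \eqref{eq:pascal}
  with $z=x_m$. Let $p<q$. The condition on $j$ remains true for $p+1$, and the
  last term of \eqref{eq:row} for $p+1$ is $w_m(p,q)\,v_{m-1}(p+1,i+1)$. So it
  suffices to check that
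  \[
    v_{m-1}(p+1,i+1)=v_{m-1}(p,i)+t_p\,v_{m-1}(p,i+1)
  \]
  in coordinate $j$. If $p>\mu'_j$, this is \eqref{eq:pascal} with $z=t_p$. If
  $p\le\mu'_j$ and $j\le i$, then $d=p-\mu'_j-i+j\le0$ and both sides equal
  $\delta_{d,0}$.
\end{proof}

We now apply the lemma to each row in turn, from the bottom up.

\begin{prop}\label{prop:D}
  For $m\ge1$,
  \[
    D_m(\lambda)=\sum_{\nu\subseteq\lambda}D_{m-1}(\nu)
    \prod_{i=1}^n w_m(\nu'_i,\lambda'_i).
  \]
\end{prop}
\begin{proof}
  Put $c_{n+1}=0$. For $0\le i\le n$ and integers
  $c_{i+1}\ge\dots\ge c_n\ge0$ with $c_r\le\lambda'_r$ for all $r>i$, let
  $\Delta_i(c_{i+1},\dots,c_n)$ be the determinant with rows
  \[
    v_m(\lambda'_1,1),\ \dots,\ v_m(\lambda'_i,i),\
    v_{m-1}(c_{i+1},i+1),\ \dots,\ v_{m-1}(c_n,n).
  \]
  We claim that, for $1\le i\le n$,
  \begin{equation}\label{eq:step}
    \Delta_i(c_{i+1},\dots,c_n)=\sum_{c_i=c_{i+1}}^{\lambda'_i}
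    w_m(c_i,\lambda'_i)\,\Delta_{i-1}(c_i,\dots,c_n).
  \end{equation}

  Take $p=c_{i+1}$ and $q=\lambda'_i$, so that $p\le\lambda'_{i+1}\le q$.
  Replacing row $i$ of $\Delta_i$ by the right side of \eqref{eq:row} does not
  change the determinant. Indeed, if $i=n$ or $p>\mu'_{i+1}$, then
  Lemma~\ref{lem:row} covers every coordinate. Otherwise
  $c_r\le p\le\mu'_{i+1}\le\mu'_j$ whenever $j\le i<r$, so these $(r,j)$ entries
  have negative degree and vanish. The matrix is then block triangular, and its
  determinant depends on row $i$ only through the coordinates $j\le i$, which
  the lemma covers.

  Now expand by linearity in row $i$. The last term of \eqref{eq:row}
  contributes nothing, because $v_{m-1}(p,i+1)$ is row $i+1$ if $i<n$, and is
  $v_{m-1}(0,n+1)=0$ if $i=n$. The other terms give \eqref{eq:step}.

  Starting from $\Delta_n=D_m(\lambda)$, apply \eqref{eq:step} for
  $i=n,n-1,\dots,1$. The resulting sum runs over all $c_1\ge\dots\ge c_n\ge0$
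  with $c_i\le\lambda'_i$. These are exactly the sequences of column lengths of
  the partitions $\nu\subseteq\lambda$, and
  $\Delta_0(\nu'_1,\dots,\nu'_n)=D_{m-1}(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:G}, Lemma~\ref{lem:initial},
  Proposition~\ref{prop:D}, and induction on $m$, we have
  $G_m(\lambda)=D_m(\lambda)$ for all $m$ and $\lambda$. Each monomial involves
  only finitely many of the $x_i$, so it has the same coefficient on both sides
  of \eqref{eq:main}.
\end{proof}

\section{An example of the row expansion}
\label{sec:ex}

Let $n=2$, $\lambda=(2,2)$, and $\mu=(1)$. Write $y=x_m$, $v=v_{m-1}$, and
$D=D_{m-1}$. The rows of $D_m(\lambda)$ are $v_m(2,1)$ and $v_m(2,2)$. We first
expand the second row:
\[
  v_m(2,2)=v(2,2)+y\,v(1,2)+yt_1\,v(0,2).
\]
For the term $v(p,2)$, with $p=2,1,0$, we use the matching expansion of the
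first row:
\begin{align*}
  v_m(2,1)&=v(2,1)+\underline{y\,v(2,2)}\\
          &=v(2,1)+y\,v(1,1)+\underline{yt_1\,v(1,2)}\\
          &=v(2,1)+y\,v(1,1)+yt_1\,v(0,1)+\underline{yt_0t_1\,v(0,2)}.
\end{align*}
Each underlined term is a multiple of the second row and drops out. This leaves
\[
  D_m(2,2)=D(2,2)+y\,D(2,1)+y^2D(2)+yt_1D(1,1)+y^2t_1D(1)+y^2t_1^2D(\emptyset).
\]
The last determinant has a zero first column. The other five terms correspond,
in order, to the five ways of placing the $m$'s in an RPP of shape $\lm$ with
entries at most $m$:
\[
  \begin{ytableau} \none & {} \\ {} & {} \end{ytableau}\qquad
  \begin{ytableau} \none & {} \\ {} & m \end{ytableau}\qquad
  \begin{ytableau} \none & {} \\ m & m \end{ytableau}\qquad
  \begin{ytableau} \none & m \\ {} & m \end{ytableau}\qquad
  \begin{ytableau} \none & m \\ m & m \end{ytableau}
\]

\end{document}
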